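\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\DT{\Delta T}
\def\eps{\epsilon}
\def\crit{\mathrm{crit}}
\def\rmi{\mathrm{i}}
\def\rc{\mathrm{c}}
\def\ro{\mathrm{o}}
\def\cl{\operatorname{cl}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}

\begin{document}
\title{Linear versus global stability in a two-fluid model\\ for tokamak plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the laminar state of a viscous two-temperature drift model is globally stable whenever it is spectrally stable. The answer depends on the aspect ratio of the domain. If the period is long compared with the width, we prove that the answer is yes, for every viscosity and every temperature difference. If the period is short, the answer is no: we construct travelling waves at temperature differences that exceed the linear threshold by a factor which is unbounded as the aspect ratio tends to zero. For arbitrary aspect ratio we give an explicit criterion for global stability, which is the best possible one that does not involve the period. These results sharpen the global stability theorem of Zhelyazov, Han-Kwan and Rademacher.
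\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns the gap between linear and global stability for the system
\begin{equation}\label{model}
\left\{
\begin{aligned}
\partial_t\rho^\pm&=T^\pm\partial_{x_2}\rho^\pm-E^\perp\cdot\nabla\rho^\pm+\nu\nabla^2\rho^\pm,\\
E&=-\nabla V,\qquad -\nabla^2V=\rho^++\rho^--1,
\end{aligned}\right.
\end{equation}
on $[0,L_1]\times\R/L_2\Z$. Here $\rho^\pm$ are the densities of two plasma phases with temperatures $T^\pm$, $V$ is the electric potential, $E^\perp=(E_2,-E_1)$ and $\nu>0$. On the walls $x_1=0,L_1$ one prescribes $V=0$ and $\rho^\pm=\rho^\pm_{ss}$, where
\[
\rho_{ss}=(\rho_{ss}^+,\rho_{ss}^-)=(1-x_1/L_1,\;x_1/L_1)
\]
is the laminar steady state. We write $\DT=T^+-T^-$ and $\ell=L_2/L_1$. We call $\rho_{ss}$ \emph{spectrally stable} if the linearization has no eigenvalue with positive real part, and \emph{globally stable} if it is Lyapunov stable in $L^2$ and attracts every solution.

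The inviscid model is due to Han-Kwan \cite{HK}, who found an energy that gives nonlinear stability for negative and for large $\DT$. Zhelyazov, Han-Kwan and Rademacher \cite{ZHR} introduced the viscous system, computed its spectrum, and showed that its codimension-one bifurcations are supercritical. They proved global stability for
\begin{equation}\label{old}
\DT<0\qquad\text{or}\qquad \DT>\DT_*:=4L_1/\pi^2 .
\end{equation}
We know of no later improvement of this range. Linear instability, however, requires
\[
0<\DT<\DT_0:=\frac{\ell^2}{4+\ell^2}\,\DT_*,
\]
and for fixed $\nu$ it is confined to a compact part of this interval. The authors of \cite{ZHR} had looked for subcritical bifurcations as an explanation of the gap. Their finding of supercriticality leaves the following statement undecided:
\begin{equation}\label{Q}
\text{if $\rho_{ss}$ is spectrally stable, then it is globally stable.}\tag{S}
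\end{equation}
We prove \eqref{Q} on long domains and disprove it on short ones. In detail, the results are these.

\paragraph{Long domains (Theorem \ref{t:long}).} There is an absolute constant $\ell_0$ such that \eqref{Q} holds for $\ell\ge\ell_0$, all $\nu>0$ and all $\DT\in\R$, marginal cases included. In particular, on such domains the optimal replacement for $\DT_*$ in \eqref{old} is $\DT_0$.

\paragraph{Subcritical travelling waves (Theorem \ref{t:waves}).} For each $r>1$ there is $c_r>0$ such that \eqref{model} has a non-laminar travelling wave for all small $\nu$ whenever
\begin{equation}\label{range}
r\,\frac{L_2^2}{\pi^2L_1}\le\DT\le c_rL_2 .
\end{equation}
This interval lies above $\DT_0$ and is nonempty for small $\ell$. So \eqref{Q} is false in general.

\paragraph{Arbitrary domains (Theorems \ref{t:strip}, \ref{t:short} and \ref{t:long}).} For every $L_2$, the laminar state is globally stable if
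\begin{equation}\label{nustar}
\nu\ge\nu_*(\DT):=\frac{2L_1^2}{\pi^3}\Big(\max_{0\le s\le1}\vartheta\, s(1-s)(s-\vartheta)\Big)^{1/2},\qquad \vartheta=\frac{\DT}{\DT_*}.
\end{equation}
This contains \eqref{old}, since $\nu_*=0$ for $\vartheta\notin(0,1)$. If \eqref{nustar} fails, then $\rho_{ss}$ is linearly unstable for all large $L_2$. For $\ell\le2\sqrt2$, the main range in \cite{ZHR}, global stability moreover holds all the way up to the lower linear threshold, for every viscosity.

\medskip
We do not compute $\ell_0$ or $c_r$, and we do not determine all aspect ratios for which \eqref{Q} holds. In particular, \eqref{Q} remains open for $\ell=1$ and small $\nu$ above the upper linear threshold. The stability of the waves is not studied.

Our stability proofs start from the energy of \cite{HK,ZHR}, to which we add a multiple of the enstrophy. Optimizing over such coupling parameters is classical \cite{Jo}. On long domains we also add squares of Casimir integrals, a dissipative variant of Arnold's method \cite{Ar}. Combining a linear Lyapunov function with higher order terms is the strategy of \cite{GC,FGC,DCG}, where polynomial functionals are found with computer assistance. The point of using Casimirs is that the estimates are uniform in $\nu$.

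Subcritical states are known numerically in related plasma models with an imposed shear \cite{PMT}. Our waves generate their own shear. Their construction uses averaging along streamlines \cite{Ba,RY}, written in the area coordinate of \cite{Na}, and a large drift argument as in \cite{BHN}. The limit problem behind it is the one-dimensional Schr\"odinger--Newton system, cf.\ \cite{CS}.

\medskip
We rescale the equations in \S\ref{s:set} and discuss the spectrum in \S\ref{s:spec}. The waves are constructed in \S\ref{s:tw}. Quadratic Lyapunov functionals are the subject of \S\ref{s:quad}, and \S\ref{s:long} treats long domains. The last two sections do not depend on \S\ref{s:tw}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reformulation and setting}\label{s:set}

Put
\begin{gather*}
x=\frac{\pi x_1}{L_1},\qquad y=\frac{\pi}{L_1}\Big(x_2+\frac{T^++T^-}{2}\,t\Big),\qquad \tau=\frac{2\DT}{\DT_*},\qquad \mu=\frac{\pi^3\nu}{L_1^2},\\
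h=\pi\rho^-,\qquad g=\pi(1-\rho^+),\qquad \psi=\pi^3V/L_1^2,
\end{gather*}
and take $t/\pi$ as the new time. With $\{f_1,f_2\}=\partial_xf_1\partial_yf_2-\partial_yf_1\partial_xf_2$, system \eqref{model} becomes
\begin{equation}\label{hg}
h_t+\{\psi+\tau x,h\}=\mu\nabla^2h,\qquad g_t+\{\psi-\tau x,g\}=\mu\nabla^2g,\qquad -\nabla^2\psi=h-g
\end{equation}
on $[0,\pi]\times\R/\pi\ell\Z$, with $h=g=x$ and $\psi=0$ on the walls. The laminar state is $h=g=x$. The deviations $\omega=h-g$ and $\sigma=h+g-2x$ vanish on the walls and satisfy
\begin{equation}\label{os}
\omega_t+\{\psi,\omega\}+\tau\sigma_y=\mu\nabla^2\omega,\qquad
\sigma_t+\{\psi,\sigma\}+\tau\omega_y-2\psi_y=\mu\nabla^2\sigma .
\end{equation}

Outside \S\ref{s:tw}, $\langle f\rangle$ is the \emph{mean} of $f$ over the domain and $\|f\|^2=\langle|f|^2\rangle$. The functions $\sqrt2\sin(nx)e^{\rmi ky}$, with $n\ge1$, $k\in\kappa\Z$ and $\kappa=2/\ell$, form an orthonormal basis. The coefficients of $f$ are $f_{n,k}$, and sums run over these modes $(n,k)$. To a mode we attach $\lambda=n^2+k^2$ and $s=1/\lambda$. Then
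\begin{equation}\label{ks}
k^2s^2\le p(s):=s(1-s)\le\tfrac14,\qquad\text{and } k^2s^2=p(s)\text{ if }n=1.
\end{equation}
A \emph{complete solution} is a solution that is defined for all $t\in\R$ and bounded in $L^2$.

\begin{lemma}\label{l:attr}
Complete solutions satisfy $0\le h,g\le\pi$. If $\rho_{ss}$ is the only complete solution, it is globally stable. If $\rho_{ss}$ is globally stable, it is spectrally stable.
\end{lemma}

\begin{proof}
By odd reflection in $x$, \eqref{os} is posed on a torus. As for the two-dimensional vorticity equation, it generates a semiflow on $L^2\times L^2$ that is smoothing and compact for $t>0$. The relevant estimate is $|\langle\{\psi,f\}\nabla^2f\rangle|\le C\|\omega\|\|\nabla f\|^{1/2}\|\nabla^2f\|^{3/2}$. Testing \eqref{hg} with $(h-\pi)_+$ and $(-h)_+$ shows that the norms of these functions decay at least like $e^{-\mu t}$, and likewise for $g$. This gives the first claim and a bounded absorbing set. Hence there is a global attractor, which is Lyapunov stable and consists of the complete solutions \cite[Ch.~3]{Ha}. The second claim follows. Finally, an eigenvalue with positive real part gives instability in $H^1$ \cite[\S5.1]{He}, and therefore in $L^2$ by smoothing.
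\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectrum of the linearization}\label{s:spec}

On the mode $(n,k)$, the linearization of \eqref{os} is
\[
\dot\omega=-\mu\lambda\omega-\rmi k\tau\sigma,\qquad \dot\sigma=-\mu\lambda\sigma+\rmi k(2s-\tau)\omega .
\]
Its eigenvalues are $-\mu\lambda\pm|k|\sqrt{\tau(2s-\tau)}$, as found in \cite{ZHR}. Spectral stability therefore means
\begin{equation}\label{spec}
k^2s^2\,\tau(2s-\tau)\le\mu^2\qquad\text{for all modes.}
\end{equation}
Modes with $k\ne0$ have $s\le s_1:=\ell^2/(4+\ell^2)$. So all eigenvalues have negative real part if $\tau\ge2s_1$, that is, if $\DT\ge\DT_0$. The mode $(1,\kappa)$ is unstable exactly when $\nu<\nu_\crit$ and $\DT_1<\DT<\DT_2$, where
\begin{equation}\label{thresholds}
\nu_\crit=\frac{L_1^2}{\pi^3}\,s_1\sqrt{p(s_1)},\qquad \DT_{1,2}=\frac{1\mp\beta}{2}\,\DT_0,\qquad \beta=\sqrt{1-\nu^2/\nu_\crit^2}.
\end{equation}
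The rescaled form of $\nu_*$ is $\mu_*=(\max_{[0,1]}p(s)\tau(2s-\tau))^{1/2}$. The values of $s$ on the modes $(1,k)$ become dense in $[0,1]$ as $\ell\to\infty$. Hence \eqref{spec} fails for all large $\ell$ if $\nu<\nu_*$.

The following parametrization will be used in \S\S\ref{s:quad}--\ref{s:long}. For $0<\tau<2$ let $s_c\in(\frac23,1)$ be the root of $s(3s-2)=\frac\tau2(2s-1)$, and set
\[
B=\frac1{s_c(3s_c-2)}>1,\quad p_c=p(s_c),\quad q(s)=\frac1B\Big(\frac{2s}\tau-1\Big),\quad m=\frac{\mu}{\tau\sqrt B},\quad \delta=2(p_c-m).
\]

\begin{lemma}\label{l:spec}
Let $0<\tau<2$. Then
\begin{equation}\label{qid}
q(s)=2p_c-p(s)-(s-s_c)^2,
\end{equation}
and $\mu_*=\tau\sqrt B\,p_c$, so that $\delta$ has the sign of $\nu_*-\nu$. If $\rho_{ss}$ is spectrally stable, then $p(s)q(s)\le m^2$ on all modes $(1,k)$, and $\delta\le36\kappa^2$.
\end{lemma}

\begin{proof}
Since $2/(\tau B)=2s_c-1$, both sides of \eqref{qid} equal $(2s_c-1)s-s_c(3s_c-2)$. Hence
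\begin{equation}\label{pq}
pq=p_c^2-(p-p_c)^2-p\,(s-s_c)^2 .
\end{equation}
As $\tau(2s-\tau)=\tau^2Bq$, this gives $\mu_*$, and \eqref{spec} reads $pq\le m^2$ for $n=1$. Write $s_c=1/(1+k_c^2)$ with $k_c>0$, so that $p_c\ge\frac49k_c^2$. Choose $k\in\kappa\Z$ with $0\le k\le k_c<k+\kappa$. The mode $(1,k)$ has $|s-s_c|\le2k_c\kappa$, and \eqref{pq} yields
\[
p_c^2-m^2\le2(s-s_c)^2\le18p_c\kappa^2 .
\]
Dividing by $p_c+m\ge p_c$ gives the last claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subcritical travelling waves}\label{s:tw}

\begin{theorem}\label{t:waves}
For every $r>1$ there is $c_r>0$ with the following property. If $L_1,L_2,\DT$ satisfy \eqref{range}, then for all sufficiently small $\nu>0$ system \eqref{model} has a smooth solution of the form $\rho^\pm(x_1,x_2+\frac12(T^++T^-)t)$ that is not constant in $x_2$. Thus $\rho_{ss}$ is not globally stable, although all eigenvalues have negative real part.
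\end{theorem}

The solution consists of a nearly uniform shear and two wave layers at the walls. At each wall the shear slows the drift of one phase, which traps a wave there. The transport by these waves in turn maintains the shear.

The notation introduced from here on is local to this section. We look for steady solutions of \eqref{hg}. Multiplying $x,y,h,g$ by $\kappa$, $\tau$ by $\kappa^2$, and $\psi,\mu$ by $\kappa^3$ leaves the steady equations unchanged. The domain becomes $[0,2D]\times\R/2\pi\Z$ with $D=\pi/\ell$, and now $\tau=2\pi^2L_1\DT/L_2^2\ge2r$. Put
\[
\gamma=\sqrt{1-2/\tau}\ \ge\ \gamma_0:=\sqrt{1-1/r},\qquad \eps^3=\gamma\tau/D\le2\pi\DT/L_2 .
\]
It suffices to treat small $\eps$. The symbols $O$ and $o$ refer to $\eps\to0$ and are uniform in $\tau\ge2r$. Note that $\eps D\to\infty$. A bar denotes the mean in $y$, and $\|f\|^2=\int_0^D\overline{f^2}\,dx$, with scalar product $(\cdot,\cdot)$.

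\paragraph{The density for a given potential.} Let $\psi\in C^1$ vanish on the walls, and suppose that $\chi=\psi+\tau x$ has $\chi_x>0$. For $\mu>0$ let $h_\mu[\psi]\in x+H^1_0$ solve $\{\chi,h\}=\mu\nabla^2h$. It exists and is unique by the Lax--Milgram lemma.

To define $h_0$, label each level curve of $\chi$ by its mean abscissa $z\in[0,2D]$. The curve is then a graph $x=z+\eta(z,y)$ with $\bar\eta=0$, and $(z,y)$ are $C^1$ coordinates. Set
\begin{equation}\label{Gamma}
\Gamma(z)=\overline{\Big(\frac{1+\eta_y^2}{1+\eta_z}\Big)}=1+\overline{\Big(\frac{\eta_y^2+\eta_z^2}{1+\eta_z}\Big)},\qquad H(z)=N\int_0^z\frac{dz'}{\Gamma(z')},
\end{equation}
with $N$ determined by $H(2D)=2D$. We define $h_0[\psi]=H(z)=:f(\chi)$. The profile $f$ has $f'>0$, depends continuously on $\psi$ in the $C^1$ norms, and is unchanged when $\psi$ is reflected in $y$.

\begin{lemma}\label{l:visc}
The map $(\mu,\psi)\mapsto h_\mu[\psi]\in H^1$ is continuous for $\mu\ge0$ and $\psi\in C^1$ as above.
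\end{lemma}

\paragraph{Symmetry.} Write $\psi^*(x,y)=\psi(2D-x,-y)$, and call $\psi$ \emph{symmetric} if $\psi^*=\psi$. In that case $g=2D-h_\mu[\psi]^*$ solves the second steady equation. It remains to solve
\begin{equation}\label{red}
-\nabla^2\psi=\omega_\mu[\psi]:=h_\mu[\psi]+h_\mu[\psi]^*-2D .
\end{equation}
The $y$-even part of a symmetric function is even about $x=D$, and its $y$-odd part is odd about $x=D$. For symmetric $\psi$,
\begin{equation}\label{om0}
\begin{aligned}
\omega_0[\psi]&=f(\psi+\tau x)+f(\psi+\tau(2D-x))-2D,\\
\partial_y\omega_0[\psi]&=Q\psi_y,\qquad Q:=f'(\psi+\tau x)+f'(\psi+\tau(2D-x))>0 .
\end{aligned}
\end{equation}
If $\psi$ is also $y$-even, let $\cA=-\nabla^2-Q$ act on $y$-odd functions that vanish on the walls. This is a Dirichlet problem on $(0,2D)\times(0,\pi)$. Its lowest eigenvalue $e$ is simple, with an eigenfunction $\zeta$ that is positive on this rectangle and even about $x=D$. We normalize $\|\zeta\|=1$.

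\paragraph{A fixed point problem for $\mu=0$.} The unknown is $U=(S,\xi,\alpha,v)$. Here $S\in C[0,D]$ has mean value $1$, $\xi$ and $\alpha$ are real, and $v\in C^1$ is symmetric, $y$-even, zero on the walls and has $\bar v=0$. Define
\[
P_0=\tau(1-\gamma)+\eps^2\xi,\qquad P(x)=P_0+\frac{\tau-P_0}{D}\int_0^xS,\qquad P(2D-x)=2\tau-P(x)
\]
for $0\le x\le D$, and $\psi_U=\int_0^x(P-\tau)+v$. This potential is symmetric and vanishes on the walls. With $M=100/\gamma_0$, let $\cU$ be the bounded, open, convex set given by
\begin{gather*}
-M^{-2}<S<2\ \text{ on }[0,D],\qquad S>\tfrac12\ \text{ on }[M/\eps,D],\\
|\xi|<M,\qquad \tfrac12<\alpha<2,\qquad \|v\|_{C^1}<\eps^{5/4},\qquad \|v_x\|_\infty<\eps^{9/4}.
\end{gather*}
We have $\tau(1-\gamma)=2/(1+\gamma)\in(1,2)$ and $(\tau-P_0)/D=\eps^3(1+o(1))$. So for small $\eps$ and $U\in\cl\cU$ we have $P\ge\tau(1-\gamma)-O(\eps^2)\ge\frac12$ and $|P'|\le3\eps^3$, and $P\le\tau$ on $[0,D]$.

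Let $e,\zeta$ belong to $\psi_U$, and put $A=\alpha\eps^{3/2}\gamma^{-1/2}$. We define $\cT(U)=(\tilde S,\tilde\xi,\tilde\alpha,\tilde v)$ by
\begin{equation}\label{T}
\begin{gathered}
\tilde v=\partial_y^{-1}(A\zeta),\qquad \Omega=-\overline{\omega_0[\psi_U-v+\tilde v]},\qquad \tilde\xi=\xi-\frac{e}{\gamma\eps^2},\\
I=\int_0^D\Omega,\qquad \tilde S=\frac{D\,\Omega}{I},\qquad \tilde\alpha=\alpha\sqrt{\frac{\tau-P_0}{I}},
\end{gathered}
\end{equation}
where $\partial_y^{-1}$ is the primitive with zero mean. At a fixed point, $\cA v_y=0$ and $P'=\Omega$. These are the $y$-derivative and the $y$-mean of \eqref{red} for $\mu=0$.

\begin{lemma}\label{l:exp}
Uniformly in $U\in\cl\cU$ and in space, $Q=P^{-1}+(2\tau-P)^{-1}+O(\eps^{9/4})$. If in addition $\|v_y\|^2=O(\eps^3)$ and $\|v_x\|^2=o(\eps^3)$, then, uniformly on $[0,D]$,
\begin{equation}\label{mean}
-\overline{\omega_0[\psi_U]}(x)=\int_0^x\overline{v_y^2}\,\Big(\frac1{P^2}-\frac1{(2\tau-P)^2}\Big)dx'+o(\eps^3).
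\end{equation}
\end{lemma}

\begin{lemma}\label{l:self}
For $\eps\le\eps_0(r)$, $\cT$ is a continuous compact map from $\cl\cU$ into $\cU$.
\end{lemma}

We prove the three lemmas and then the theorem.

\begin{proof}[Proof of Lemma \ref{l:visc}]
Only the limit $\mu_j\downarrow0$, $\psi_j\to\psi$ needs an argument. Test the equation with $w_j=h_{\mu_j}[\psi_j]-h_0[\psi_j]\in H^1_0$. The advection term drops out because $\{\chi_j,h_0[\psi_j]\}=0$, so
\[
\int|\nabla w_j|^2=-\int\nabla h_0[\psi_j]\cdot\nabla w_j .
\]
Thus $w_j$ is bounded in $H^1_0$. Any weak limit $w$ satisfies $\{\chi,w\}=0$, so it is a function $w(z)$ that vanishes at $z=0,2D$. In the coordinates $(z,y)$,
\[
\int\nabla h_0[\psi]\cdot\nabla w=2\pi\int_0^{2D}\Gamma H'w'\,dz=2\pi N\int_0^{2D}w'\,dz=0 .
\]
As $h_0[\psi_j]\to h_0[\psi]$ in $C^1$, it follows that $w_j\to0$ in $H^1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:exp}]
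From $\eta_y=-v_y/\chi_x$ and $\bar\eta=0$ we get $|\eta|+|\eta_y|=O(\eps^{5/4})$. On the curve with label $z$,
\[
\chi_x-P(z)=v_x+O(\eps^3|\eta|)=O(\eps^{9/4}).
\]
Let $\hat\chi(z)$ be the value of $\chi$ on this curve. Then $1+\eta_z=\hat\chi'/\chi_x$, so $\hat\chi'$ is the harmonic mean of $\chi_x$ along the curve. With means taken along the curve, this gives
\[
\hat\chi'=P(z)+O(\eps^{9/4}),\qquad \eta_z=O(\eps^{9/4}),\qquad \overline{\eta_z^2}=O\big(\overline{v_x^2}+\eps^6\,\overline{\eta_y^2}\big).
\]
By \eqref{Gamma}, each of $\Gamma$, $N$ and $H'$ is $1+O(\eps^{5/2})$. Hence $f'(\chi)=H'/\hat\chi'=1/P(x)+O(\eps^{9/4})$, which proves the first claim.

Next, $h_0-x=H(z)-z-\eta(z,y)$. The right side has $z$-derivative $O(\eps^{9/4})$, and $z-x=O(\eps^{5/4})$. Replacing $z$ by $x$ and averaging in $y$, we find $\bar h_0(x)=H(x)+O(\eps^{7/2})$. With $J(x)=\int_0^x(1-1/\Gamma)$ we have $H=N(x-J)$ and $2D=N(2D-J(2D))$. Therefore
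\[
-\overline{\omega_0[\psi_U]}(x)=N\big(J(x)+J(2D-x)-J(2D)\big)+O(\eps^{7/2}).
\]
Under the additional hypotheses, the term $\eta_z^2$ in \eqref{Gamma} contributes $o(\eps^3)$ to $J$. In the term $\eta_y^2$ we return to Cartesian coordinates, with Jacobian $1+o(1)$. The boundary of the region of integration is within $O(\eps^{5/4})$ of a straight line, and the integrand is $O(\eps^{5/2})$. So $J(x)=\int_0^x\overline{v_y^2}P^{-2}+o(\eps^3)$ on $[0,2D]$, and \eqref{mean} follows by symmetry.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:self}]
Take any sequence of parameters with $\eps\to0$ and any points $U\in\cl\cU$. It suffices to show that $\cT(U)$ is defined and lies in $\cU$ along a subsequence. We may assume that $\gamma,\xi,\alpha$ converge, and we keep these letters for the limits. We may also assume that $\gamma\int_0^XS(X'/\eps)\,dX'$ converges locally uniformly to a function $\cW(X)$. Then
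\[
\cW(0)=0,\qquad -M^{-2}\le\cW'\le2,\qquad \cW'\ge\gamma_0/2\ \text{ on }[M,\infty).
\]

\emph{The limit problem.} Let $\phi\ge0$ be the normalized Dirichlet ground state of $-\partial_X^2+\cW$ on $(0,\infty)$, with eigenvalue $e_0$. Since $-1\le\cW\le2X$, the trial function $Xe^{-X}$ gives $-1\le e_0\le4$, and so $\int\phi'^2\le5$. Multiplying the equation by $2X\phi'+\phi$ gives the virial identity $\int X\cW'\phi^2=2\int\phi'^2$. Hence $\frac12\gamma_0M\int_M^\infty\phi^2\le11$, and
\begin{equation}\label{mass}
\int_0^M\phi^2>\tfrac34 .
\end{equation}

\emph{Convergence of the ground state.} At $P=\tau(1-\gamma)$, the function $P^{-1}+(2\tau-P)^{-1}$ has value $1$ and derivative $-\gamma$. It decreases on $(0,\tau)$. By Lemma \ref{l:exp}, the potential $\eps^{-2}(1-Q(X/\eps,y))$ is therefore bounded below and converges locally uniformly to $\gamma\xi+\cW(X)$. On $[M,\eps D]$ it is within $O(\eps^{1/4})$ of an increasing function of $X$. Now $\zeta$ minimizes
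\begin{equation}\label{ray}
e=\|\zeta_x\|^2+\big(\|\zeta_y\|^2-\|\zeta\|^2\big)+\big((1-Q)\zeta,\zeta\big),
\end{equation}
and the middle term is nonnegative. Trial functions $\phi_1(\eps x)\sin y$ on $[0,D]$, with $\phi_1\in C_c^\infty(0,\infty)$, give $\limsup e/\eps^2\le\gamma\xi+e_0$. Consequently
\begin{equation}\label{apri}
\|\zeta_x\|^2+\big(\|\zeta_y\|^2-\|\zeta\|^2\big)+\big(|1-Q|\zeta,\zeta\big)+|e|=O(\eps^2).
\end{equation}
Consider the functions $\eps^{-1/2}\zeta(X/\eps,y)$ on $X\le\eps D$. They are locally bounded in $H^1$. They are tight in $L^2$, because $\cW\to\infty$. Their harmonics other than $\sin y$ tend to zero. So a subsequence converges in $L^2$, and lower semicontinuity in \eqref{ray} identifies the limit as the ground state:
\begin{equation}\label{conv}
\eps^{-1/2}\zeta(X/\eps,y)\to\sqrt2\,\phi(X)\sin y\quad\text{in }L^2,\qquad e/\eps^2\to\gamma\xi+e_0 .
\end{equation}
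Thus $\tilde\xi\to-e_0/\gamma$, which lies in $(-M,M)$.

\emph{The wave.} We have $-\zeta_{xx}+(-\partial_y^2-1)\zeta=(Q-1+e)\zeta$. The right side has norm $O(\eps)$, by \eqref{apri} and because $Q$ is bounded. Expansion in a double sine series gives $\|\zeta_{xx}\|=O(\eps)$ and $\|\zeta\|_{H^2}=O(1)$. Hence $\|\zeta\|_\infty=O(1)$ and $\sup_x\overline{\zeta_x^2}=O(\eps^2)$. It follows that
\[
\|\tilde v\|_{C^1}+\|\tilde v_y\|=O(\eps^{3/2}),\qquad \|\tilde v_x\|_\infty+\|\tilde v_x\|=O(\eps^{5/2}).
\]
So $\tilde v$ satisfies the conditions in $\cU$, and also the hypotheses of \eqref{mean}.

\emph{The shear.} The weight in \eqref{mean} is bounded, and tends to $\gamma$ locally uniformly in $X=\eps x$. By \eqref{conv}, uniformly on $[0,D]$,
\[
\Omega(x)=\alpha^2\eps^3\Big(\int_0^{\eps x}\phi^2+o(1)\Big).
\]
Since $\eps D\to\infty$, we get $I=\alpha^2\eps^3D(1+o(1))$. Hence $\tilde\alpha\to1$ and $\tilde S(x)=\int_0^{\eps x}\phi^2+o(1)$. In view of \eqref{mass}, $\cT(U)\in\cU$ eventually.

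Finally, fix the parameters. The map is continuous because $e$ and $\zeta\in H^2$ depend continuously on $Q\in C^0$. It is compact because $\Omega$ is bounded in $C^1$ and $\partial_y^{-1}$ is bounded from $H^2$ to $C^{1,1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:waves}]
Fix parameters with $\eps\le\eps_0(r)$. By Lemma \ref{l:self} and convexity, the Leray--Schauder degree \cite{De} of $\mathrm{id}-\cT$ on $\cU$ is $1$. The fixed points form a compact set $\cF\subset\cU$. On $\cF$ we have $e=0$, and the second eigenvalue of $\cA$ is at least some $e_2>0$.

Viscosity breaks the reflection in $y$. We therefore add an unknown $\varphi\in C^1$ that is symmetric, $y$-odd and zero on the walls. Let $\mathcal V$ be the set of $(U,\varphi)$ with $\operatorname{dist}(U,\cF)<\varrho$ and $\|\varphi\|_{C^1}<\varrho$. For $0\le\mu\le\varrho$ and $0\le t\le1$, split
\[
\omega_\mu[\psi_U+t\varphi]-\omega_0[\psi_U]=R+R_{\rm odd}
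\]
into its $y$-even and $y$-odd parts. Define $\cT_R(U)$ by \eqref{T} with three changes:
\begin{itemize}
\item $A\zeta$ is replaced by $A\zeta+\cA^{-1}\big(R_y-(R_y,\zeta)\zeta\big)$, the inverse being taken on $\zeta^\perp$;
\item $\bar R$ is subtracted from $\Omega$;
\item $e$ is replaced by $e-(R_y,\zeta)/A$.
\end{itemize}
Put
\[
\mathcal S_{\mu,t}(U,\varphi)=\big(\cT_R(U),\,(-\nabla^2)^{-1}R_{\rm odd}\big).
\]
By Lemma \ref{l:visc} and the compactness of $\cF$, the functions $R$ and $R_{\rm odd}$ are uniformly small in $H^1$ on $\cl\mathcal V$ if $\varrho$ is small. The inverse of $\cA$ on $\zeta^\perp$ is uniformly bounded from $L^2$ to $H^2$ there. So $\mathcal S$ is well defined and jointly continuous in $(\mu,t,U,\varphi)$. Its range is precompact, since $\tilde v_y$, $\Omega$ and $(-\nabla^2)^{-1}R_{\rm odd}$ are bounded in $H^2$, $H^1(0,D)$ and $H^3$ respectively.

At a fixed point, $\cA v_y=R_y$ and $-P'=\overline{\omega_0[\psi_U]}+\bar R$, that is, $-\nabla^2\psi_U=\omega_0[\psi_U]+R$. Also $-\nabla^2\varphi=R_{\rm odd}$. For $t=1$, the function $\psi_U+\varphi$ therefore solves \eqref{red}.

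Consider a fixed point in $\cl\mathcal V$ with $\mu=0$. The potentials $\psi_U\pm t\varphi$ are mirror images in $y$, so they have the same profile $f$. By \eqref{om0} and the mean value theorem, $R_{\rm odd}=t\hat Q\varphi$. Here, for small $\varrho$, we have $0<\hat Q\le Q+e_2/2$, where $Q$ belongs to a nearby point of $\cF$. Since $\varphi$ is odd about $x=D$, it is orthogonal to the ground state on the full domain. Integrating over that domain,
\[
\int(Q+e_2)\varphi^2\le\int|\nabla\varphi|^2=t\int\hat Q\varphi^2\le\int(Q+e_2/2)\varphi^2 .
\]
Hence $\varphi=0$, so $R=0$ and $U\in\cF$. Thus $\mathcal S_{0,t}$ has no fixed point on $\partial\mathcal V$. As $\mathcal S_{0,0}(U,\varphi)=(\cT(U),0)$, excision and homotopy invariance show that $\mathrm{id}-\mathcal S_{0,1}$ has degree $1$ on $\mathcal V$. By compactness and continuity, the same holds for $\mathcal S_{\mu,1}$ for all small $\mu>0$.

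The resulting solution is smooth by elliptic regularity. It depends on $y$ because $(v_y,\zeta)=A\ne0$. We may take $c_r=\eps_0(r)^3/2\pi$. The claim on the eigenvalues follows from $\DT>L_2^2/(\pi^2L_1)>\DT_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global nonlinear stability}\label{s:quad}

We return to the notation of \S\S\ref{s:set}--\ref{s:spec}. For a bounded real Fourier multiplier $w=w_{n,k}$ that is even in $k$, set
\[
\cH=\sum|\sigma_{n,k}|^2+w\,|\omega_{n,k}|^2 .
\]
The energy of \cite{HK,ZHR} corresponds to $w=1-2s/\tau$.

\begin{lemma}\label{l:energy}
Along solutions of \eqref{os},
\begin{equation}\label{energy}
\begin{aligned}
\tfrac12\dot\cH={}&-\sum\Big[\mu\lambda\big(|\sigma_{n,k}|^2+w|\omega_{n,k}|^2\big)+k(\tau w+2s-\tau)\,\Re\big(\rmi\sigma_{n,k}\overline{\omega_{n,k}}\big)\Big]\\
&-\langle\{\psi,\omega\}\,w\omega\rangle .
\end{aligned}
\end{equation}
The last term vanishes if $w$ is an affine function of $s$. If in addition $\inf w>0$ and, for some $\varrho<1$,
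\begin{equation}\label{crit}
|k|s\,|\tau w+2s-\tau|\le2\varrho\mu\sqrt w\qquad\text{for all modes,}
\end{equation}
then $\cH(t)\le e^{-2\mu(1-\varrho)t}\cH(0)$.
\end{lemma}

\begin{theorem}\label{t:strip}
If $\nu>\nu_*(\DT)$, then $\rho_{ss}$ is globally exponentially stable in $L^2$, with constants independent of $L_2$.
\end{theorem}

The case of equality is part of Theorem \ref{t:long}. Since $\tau(2s-\tau)\le s^2$, we always have $\nu_*\le3\sqrt3L_1^2/(16\pi^3)$. For the next statement recall \eqref{thresholds}.

\begin{theorem}\label{t:short}
Let $\ell\le2\sqrt2$. Then $\rho_{ss}$ is globally exponentially stable in $L^2$ in each of the following cases:
\begin{enumerate}
\item $\nu>\nu_\crit$ and $\DT$ is arbitrary;
\item $\nu\le\nu_\crit$ and $\DT<\DT_1$;
\item $\frac45\nu_\crit\le\nu\le\nu_\crit$ and $\DT>\DT_2$.
\end{enumerate}
\end{theorem}

By Theorem \ref{t:waves}, the lower bound on $\nu$ in the third case cannot be dropped when $\ell$ is small.

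\begin{proof}[Proof of Lemma \ref{l:energy}]
Test the two equations in \eqref{os} with $w\omega$ and $\sigma$, and use $\langle\{\psi,\sigma\}\sigma\rangle=0$. If $w$ is affine in $s$, then $w\omega$ is a linear combination of $\omega$ and $\psi$, both of which are orthogonal to $\{\psi,\omega\}$. Under \eqref{crit}, the cross term in \eqref{energy} is at most $\varrho$ times the first term in absolute value. The decay follows from $\lambda\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strip}]
We verify \eqref{crit}. For $\tau=0$, a large constant $w$ will do. For $\tau<0$ or $\tau\ge2$, take $w=1-2s/\tau+\varepsilon\ge\varepsilon$. The left side of \eqref{crit} is at most $|\tau|\varepsilon/2$, so a small $\varepsilon>0$ works.

For $0<\tau<2$ we have $\delta<0$. Take $w=B(2m-q(s))$. By \eqref{qid},
\begin{equation}\label{w0}
w/B=p(s)+(s-s_c)^2-\delta,\qquad \tau w+2s-\tau=2\mu\sqrt B .
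\end{equation}
In view of \eqref{ks}, condition \eqref{crit} holds with $\varrho=(1+4|\delta|)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:short}]
By Theorem \ref{t:strip} we may assume $\tau>0$. The hypothesis on $\ell$ says $s_1\le\frac23$. We claim that
\begin{equation}\label{elem}
\sqrt{p(s)}\,|s-bs_1|\le\sqrt{p(s_1)}\,s_1(1-b)\qquad\text{for }0<s\le s_1,\ -1\le b\le\tfrac35 .
\end{equation}
For $s>bs_1$ the left side increases in $s$, since its logarithmic derivative is
\[
\frac1{2s}-\frac1{2(1-s)}+\frac1{s-bs_1}\ge\frac1{s_1}-\frac1{2(1-s_1)}\ge0 .
\]
For $s\le bs_1$ the left side is at most $\sqrt s\,(bs_1-s)\le2(s_1/5)^{3/2}$. The right side is at least $\frac{2}{5\sqrt3}s_1^{3/2}$, which is larger. This proves \eqref{elem}.

Take the constant weight $w=1-2bs_1/\tau$. By \eqref{elem}, condition \eqref{crit} holds as soon as $w>0$ and $\nu\sqrt w>\nu_\crit(1-b)$. In the first case choose $b=0$. If $\nu<\nu_\crit$, choose $b=-\beta$ in the second case, where $\tau<s_1(1-\beta)$, and $b=\beta\le\frac35$ in the third, where $\tau>s_1(1+\beta)$. Both times $w>(1-b)/(1+b)$ and $\nu=\nu_\crit\sqrt{1-b^2}$, as required. If $\nu=\nu_\crit$, use the weight that belongs to a slightly smaller viscosity.
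\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global stability on long domains}\label{s:long}

\begin{theorem}\label{t:long}
There is an absolute constant $\ell_0$ such that, for $\ell\ge\ell_0$, $\nu>0$ and $\DT\in\R$, the state $\rho_{ss}$ is globally stable if and only if it is spectrally stable. Moreover, for every $\ell$ it is globally stable if $\nu=\nu_*(\DT)$.
\end{theorem}

\begin{corollary}\label{c:unif}
Let $\DT_g$ be the infimum of all $T$ such that $\rho_{ss}$ is globally stable for all $\DT\ge T$ and all $\nu>0$. Then $\DT_g=\DT_0$ for $\ell\ge\ell_0$, and $\DT_g<\DT_*$ for every $\ell$. On the other hand, $\DT_g/\DT_0\to\infty$ as $\ell\to0$.
\end{corollary}

By Theorem \ref{t:strip}, only the case $0<\tau<2$, $\delta\ge0$ remains, and we assume this from now on. The letters $c,K$ denote positive absolute constants. In particular they do not depend on $\mu$, $\tau$ or $\ell$. Put
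\[
W=\sqrt B\,\omega,\qquad \Psi=\sqrt B\,\psi,\qquad u=(\sigma,W).
\]
Given $\eta\in(0,\frac1{10}]$, call a mode \emph{central} if $|s-s_c|\le\eta$, and \emph{outer} otherwise. We write $f=f^\rc+f^\ro$ accordingly. Central modes have $n=1$, $\lambda<2$ and $|\lambda-1/s_c|\le3\eta$.

The first lemma supplies a quartic damping, at a cost that involves only the outer modes.

\begin{lemma}\label{l:cas}
There is an absolute $\eta$ with the following property. If $\delta\le\eta^2/2$, then every complete solution satisfies $\|u\|\le K$ and admits a $C^1$ function $\Phi(t)$ with
\begin{gather}
0\le\Phi\le K\|u\|^2,\qquad \|u\|^4\le K\big(\Phi+\|u^\ro\|^2\big),\label{Phi1}\\
\dot\Phi\le\mu\big(K\|\nabla u^\ro\|^2-\|u\|^4-|W_{1,0}|^2\big).\label{Phi2}
\end{gather}
\end{lemma}

We fix this $\eta$ and suppose $\delta\le\eta^2/2$. Let $\theta=\theta_k$ be a real multiplier, even in $k$ and supported on the set $\mathcal J$ of modes with $k\ne0$ and $(s-s_c)^2<\delta$. These modes are central. Let $\cH_\theta$ be the functional $\cH$ with $w=B(2m(1+\theta)-q)$. Completing the square in \eqref{energy} gives
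\begin{equation}\label{square}
\frac{1}{2\mu}\dot\cH_\theta=-\sum\lambda\Big[\big|\rmi\sigma_{n,k}+ks(1+\theta)W_{n,k}\big|^2-F(\theta)|W_{n,k}|^2\Big]-\cN,
\end{equation}
where
\[
F(\theta)=k^2s^2(1+\theta)^2-2m(1+\theta)+q(s),\qquad \cN=(2s_c-1)\,\langle\{\Psi,W\}\,\theta W\rangle .
\]
By \eqref{ks} and \eqref{qid}, $F(0)\le\delta-(s-s_c)^2$, with equality for $n=1$. On outer modes, $\theta=0$ and $(s-s_c)^2-\delta\ge\eta^2/2$. Therefore
\begin{equation}\label{D}
\cD:=\sum\lambda\Big[\big|\rmi\sigma_{n,k}+ks(1+\theta)W_{n,k}\big|^2+\big((s-s_c)^2-\delta\big)_+|W_{n,k}|^2\Big]\ge c\|\nabla u^\ro\|^2 .
\end{equation}
The choice $\theta=0$ shows that complete solutions are small. Spectral stability then allows us to remove the terms of the wrong sign on $\mathcal J$.

\begin{lemma}\label{l:small}
If $\delta\le\eta^2/2$, every complete solution satisfies $\|u\|\le K\delta^{1/8}$ at all times.
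\end{lemma}

\begin{lemma}\label{l:mult}
Let $\rho_{ss}$ be spectrally stable and $\kappa\le c$. Then $\theta$ can be chosen such that $F(\theta)=0$ on $\mathcal J$ and
\begin{equation}\label{theta}
\sum k^2\theta_k^2\le K\kappa^2,\qquad \sum\theta_k^2\le K,\qquad (1-s_c)\sum\theta_k^2\le K\kappa .
\end{equation}
With this choice, every complete solution satisfies $|\cN|\le K\kappa^{1/16}(\|u\|^4+\cD)$.
\end{lemma}

In the proofs we use the following fact twice. If $Y:\R\to\R$ is bounded and $b\ge0$ is constant, then
\begin{equation}\label{ode}
\dot Y\le\mu(b-cY^2)\ \text{ on }\R\qquad\Longrightarrow\qquad cY^2\le b\ \text{ on }\R .
\end{equation}
Indeed, a value above $\sqrt{b/c}$ would make $Y$ unbounded in the past, and a value below $-\sqrt{b/c}$ would make it unbounded in the future.

\begin{proof}[Proof of Lemma \ref{l:cas}]
Put $a=h-x$ and $d=\|\nabla a^\ro\|$. Then $\|\nabla a\|^2\le2\|a\|^2+d^2$. Recall that $0\le h\le\pi$. For smooth $G$, advection conserves $\langle G(h)\rangle$, so
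\begin{equation}\label{casimir}
\frac{d}{dt}\langle G(h)\rangle=\mu\langle G'(h)\nabla^2a\rangle .
\end{equation}

\emph{A quartic Casimir.} Let $G(\frac\pi2+z)=\frac{\pi^2}8z^2-\frac14z^4$ and $C=\langle G(h)-G(x)\rangle$. Then $G'$ is odd about $\frac\pi2$ and vanishes at $0$ and $\pi$. Direct integration gives
\[
j(A):=\frac1\pi\int_0^\pi\big(G(x+A\sin x)-G(x)\big)dx=\tfrac38A^2-\tfrac3{32}A^4 .
\]
So both $j(A)$ and $Aj'(A)$ are at least $cA^2$ for $|A|\le\frac54$.

For fixed $y$ write $a=A\sin x+a^\perp$, with $a^\perp$ orthogonal to $\sin x$, and let $\varrho$ be the norm of $a^\perp$ in $L^2(0,\pi)$. Both $A$ and $\varrho$ are bounded by $K$. The $x$-means of $G(h)-G(x)$ and of $G'(h)a$ differ from $j(A)$ and $Aj'(A)$, respectively, by at most $K\varrho$. If $|A|>\frac54$, then $\varrho\ge c$, because $x+A\sin x$ then has $L^2$ distance at least $c$ from the functions with values in $[0,\pi]$. So in all cases both means are at least $cA^2-K\varrho$. Average over $y$ and note that $\|a^\perp\|\le\|a^\ro\|$. With constants independent of $\eta$, we obtain
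\begin{equation}\label{Cbounds}
\min\{C,\langle G'(h)a\rangle\}\ge c\|a\|^2-K\|a^\ro\|,\qquad |C|\le K\big(\|a\|^2+\|a^\ro\|\big).
\end{equation}
Let $\lambda_c=1/s_c$. Since $G'(x)$ is orthogonal to the central modes,
\[
\langle G'(h)\nabla^2a\rangle=-\lambda_c\langle G'(h)a\rangle+\big\langle(G'(h)-G'(x))(\nabla^2+\lambda_c)a^\rc\big\rangle+\big\langle G'(h)(\nabla^2+\lambda_c)a^\ro\big\rangle .
\]
The second term is at most $K\eta\|a\|^2$. Since $G'(h)$ vanishes on the walls, an integration by parts bounds the third by $K(d+d^2)$. We now fix $\eta$ so small that
\[
\dot C\le\mu\big(-c\|a\|^2+Kd+Kd^2\big).
\]
Multiply by $2C_+\le K$, and use \eqref{Cbounds}, $\|a^\ro\|\le d$ and Young's inequality. This gives
\begin{equation}\label{C2}
\frac{d}{dt}C_+^2\le\mu\big(-c\|a\|^4+Kd^2\big).
\end{equation}

\emph{The mode $(1,0)$.} Let $C_1=\langle\cos h\rangle$. Then $|C_1|\le1$ and $|C_1+a_{1,0}/\sqrt2|\le\|a\|^2$. Integrate by parts in \eqref{casimir}, and use $|\nabla h|^2=|\nabla a|^2+2h_x-1$ and $\langle h_x\cos h\rangle=0$. We find
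\[
\dot C_1=\mu\big(-C_1+\langle|\nabla a|^2\cos h\rangle\big).
\]
Hence
\begin{equation}\label{C1}
\frac{d}{dt}C_1^2\le\mu\big(-C_1^2+4\|a\|^4+2d^2\big)\le\mu\big(-c|a_{1,0}|^2+K\|a\|^4+2d^2\big).
\end{equation}

\emph{Conclusion.} By \eqref{Cbounds}--\eqref{C1}, a positive linear combination $\Phi_h$ of $C_+^2$ and $C_1^2$ satisfies \eqref{Phi1} and \eqref{Phi2} with $a$ in place of both $u$ and $W$. The same argument gives $\Phi_g$ for $g-x$. If $B\le2$, then $u$ is a uniformly invertible linear function of $(h-x,g-x)$, and we take $\Phi=K(\Phi_h+\Phi_g)$.

If $B>2$, then $s_c<0.87$. So the mode $(1,0)$ is outer, and $m=p_c-\delta/2\ge\frac1{10}$. The first equation in \eqref{os} gives
\[
\frac{d}{dt}\|W\|^2\le2\mu\big(m^{-1}\|\sigma\|\|\nabla W\|-\|\nabla W\|^2\big)\le\mu\big(100\|\sigma\|^2-\|W\|^2\big).
\]
As $|\sigma|\le2\pi$, a complete solution has $\|W\|\le K$. Moreover $\frac{d}{dt}\|W\|^4\le\mu(10^4\|\sigma\|^4-\|W\|^4)$. In this case $\Phi=K(\Phi_h+\Phi_g)+2\|W\|^4$ has the required properties.
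\end{proof}

\begin{proof}[Proof of Lemma \ref{l:small}]
Take $\theta=0$, so that $\cN=0$. By \eqref{w0}, \eqref{square} and \eqref{D},
\[
c\|u^\ro\|^2-\delta\|u\|^2\le\cH_0\le K\|u\|^2,\qquad \dot\cH_0\le\mu\big(4\delta\|u\|^2-c\|\nabla u^\ro\|^2\big).
\]
Let $Y=\cH_0+c_1\Phi$ with a small absolute constant $c_1>0$. Lemma \ref{l:cas} gives $|Y|\le K\|u\|^2$ and
\[
\dot Y\le\mu\big(K\delta-c_1\|u\|^4\big)\le\mu\big(K\delta-cY^2\big).
\]
By \eqref{ode}, $Y\le K\sqrt\delta$. On the other hand, \eqref{Phi1} gives $Y\ge c\|u\|^4-K\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mult}]
By Lemma \ref{l:spec} we have $\delta\le36\kappa^2$, which is at most $\eta^2/2$ for small $\kappa$.

\emph{The multiplier.} On $\mathcal J$ we have $k^2s^2=p>0$ and $0<F(0)\le\delta$. The quadratic polynomial $F$ takes its minimum $q-m^2/p$ at $\theta^*=m/p-1$. This minimum is nonpositive by spectral stability. Let $\theta_k$ be the root of $F$ between $0$ and $\theta^*$. Then
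\[
\delta\ge F(0)-F(\theta_k)=p\,|\theta_k|\big(|\theta^*|+|\theta^*-\theta_k|\big)\ge|\theta_k|\,|p-m|\ge p\,\theta_k^2 .
\]
For small $\kappa$ we have $k^2\le\frac23$ on $\mathcal J$. There $\sqrt p=|k|/(1+k^2)\ge|k|/2$, and so
\[
|k\theta_k|\le K\min\Big\{\kappa,\ \frac{\kappa^2}{|\sqrt p-\sqrt m|}\Big\}.
\]
For positive $k$ in this range, the values of $\sqrt p$ are at least $c\kappa$ apart. Summing gives the first bound in \eqref{theta}. The second follows from $|k|\ge\kappa$. The third follows from the first two, because $1-s_c\le k^2+6\kappa$ on $\mathcal J$.

\emph{The cubic term.} Write $\zeta=\theta W=Z(y)\sin x$ and $|\theta|^2=\sum\theta_k^2$. By the Cauchy--Schwarz inequality,
\[
\|Z\|_\infty\le K|\theta|\,\|W\|,\qquad \|Z'\|_\infty\le K\kappa\|W\| .
\]
Split $W=W_1+W_2$ into the modes with $n=1$ and those with $n\ge2$, and likewise $\Psi$. The bracket $\{\Psi_1,W_1\}$ is $\sin2x$ times a function of $y$, so it is orthogonal to $\zeta$. Integrating by parts in the other terms,
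\[
\langle\{\Psi,W\}\zeta\rangle=\langle\{\zeta,\Psi_1\}W_2\rangle+\langle\{W_1,\zeta\}\Psi_2\rangle+\langle\{\zeta,\Psi_2\}W_2\rangle .
\]
We have $\|\partial_xW_1\|=\|W_1\|$, and $\|W_2\|\le K\sqrt\cD$ by \eqref{D}. Hence
\begin{equation}\label{N}
|\cN|\le K\|W\|\sqrt\cD\,\Big(|\theta|\,\|\partial_yW_1\|+\kappa\|W\|+\sqrt\cD\Big).
\end{equation}
On the modes $(1,k)$ with $|s-s_c|\le\kappa^{1/8}$ we have $k^2=\lambda(1-s)\le2(1-s_c+\kappa^{1/8})$. On the others, $(s-s_c)^2-\delta\ge\kappa^{1/4}/2$. With \eqref{theta} and the definition of $\cD$, this gives
\[
|\theta|^2\|\partial_yW_1\|^2\le K\kappa^{1/8}\|W\|^2+K\kappa^{-1/4}\cD .
\]
Inserting this in \eqref{N}, we obtain
\[
|\cN|\le K\kappa^{1/16}\|W\|^2\sqrt\cD+K\kappa^{-1/8}\|W\|\,\cD .
\]
Lemma \ref{l:small} gives $\|W\|\le K\kappa^{1/4}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:long}]
By Lemma \ref{l:attr} it suffices to show that every complete solution has $u=0$. If $\nu=\nu_*$, then $\delta=0$, and this is Lemma \ref{l:small}.

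Now let $\rho_{ss}$ be spectrally stable and $\kappa$ small, and take $\theta$ from Lemma \ref{l:mult}. The only mode on which $F(\theta)$ can be positive is $(1,0)$. So \eqref{square} gives
\[
\dot\cH_\theta\le2\mu\big(-\cD+\delta|W_{1,0}|^2+|\cN|\big).
\]
By \eqref{Phi2} and \eqref{D}, there is an absolute $c_1>0$ such that $Y=\cH_\theta+c_1\Phi$ satisfies
\[
\dot Y\le\mu\Big(-\cD-c_1\|u\|^4-(c_1-72\kappa^2)|W_{1,0}|^2+K\kappa^{1/16}\big(\|u\|^4+\cD\big)\Big).
\]
If $\kappa=2/\ell$ is below an absolute constant, this gives $\dot Y\le-\frac12c_1\mu\|u\|^4$. Since $\theta$ is bounded, $|Y|\le K\|u\|^2$. Thus \eqref{ode} applies with $b=0$. It gives $Y\equiv0$, and therefore $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:unif}]
For $\DT>0$, spectral stability holds for all $\nu>0$ exactly when $\DT\ge\DT_0$. This proves the first claim. For general $\ell$, choose an integer $n$ with $n\ell\ge\ell_0$. A solution with period $L_2$ also has period $nL_2$, so $\DT_g\le\DT_*\,n^2\ell^2/(4+n^2\ell^2)$. Finally, Theorem \ref{t:waves} with $r=2$ gives $\DT_g\ge c_2L_2$ for small $\ell$, whereas $\DT_0<\ell L_2/\pi^2$.
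\end{proof}

\end{document}
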